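# A Friedrichs extension and a two-sided min-max principle for arbitrary Hermitian forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** To any Hermitian form in a Hilbert space and any subspace $N$ of its domain we attach min-max levels $\lambda_k$, $k\in\mathbb Z$. We prove that either all levels coincide, or the form and $N$ determine a self-adjoint operator whose spectrum in $(\inf_k\lambda_k,\sup_k\lambda_k)$ consists exactly of the levels in that interval, with multiplicity. No orthogonal splitting, closability or underlying operator is assumed. This contains the theorems of Schimmer–Solovej–Tokus and Dolbeault–Esteban–Séré, and settles the problem about forms raised by the latter authors. We characterise the extensions that arise in this way. As an application, we obtain all gap eigenvalues of multi-centre Dirac operators with arbitrary Hermitian matrix potentials, up to and including critical Coulomb strength.

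## 1. Introduction

### 1.1 Known results

Let $\mathcal H$ be a complex Hilbert space and $a$ a Hermitian form on a subspace $F\subset\mathcal H$. Subspaces need not be closed, and forms are antilinear in the first argument. Write
$$a(x)=a(x,x),\qquad a_E=a-E\langle\cdot,\cdot\rangle,\qquad s(W)=\sup_{0\ne x\in W}\frac{a(x)}{\|x\|^2},$$
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. For a subspace $N\subset F$ and $k\ge1$, put
$$\mu_k=\inf\{s(W):N\subset W\subset F,\ \dim W/N=k\}.$$

Suppose $a(x)=\langle x,Ax\rangle$, where $A$ is symmetric with dense domain $F$. Schimmer, Solovej and Tokus [SST], building on [GS, DES00, EL], assume:

1. $N=\Lambda_-F\subset F$ for an orthogonal projection $\Lambda_-$;
2. $s(N)<\mu_1$;
3. $\Lambda_-A|_N$ is essentially self-adjoint.

They construct a self-adjoint extension whose eigenvalues in $(s(N),\sup_k\mu_k)$ are the $\mu_k$ lying there.

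The strongest later result I know is that of Dolbeault, Esteban and Séré [DES23, Theorem 1]. They keep assumption 1, remove assumption 3, and weaken assumption 2 to $s(N)<\mu_{k_0}$ for some $k_0$.

A version for forms was stated by Morozov and Müller [MM, Theorem 2]. The introduction of [DES23] points out apparent closability issues in its proof. It leaves open whether the method of [DES23] can avoid them without additional assumptions.

Two other results are related. Separate principles for the two ends of a gap appear in [DES06], again with an orthogonal splitting. Langer and Strauss [LS] prove a triple variational principle without a splitting, but they start from a self-adjoint operator and use its full form domain.

### 1.2 The main theorem

Write $W\sim N$ if $W\cap N$ has finite codimension in both $W$ and $N$. In that case put
$$[W:N]=\dim W/(W\cap N)-\dim N/(W\cap N).$$
This relative dimension is additive. Define
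$$\lambda_k=\inf\{s(W):W\subset F,\ W\sim N,\ [W:N]\ge k\},\qquad k\in\mathbb Z. \tag{1}$$
The sequence is nondecreasing in $[-\infty,\infty]$. Let $\lambda_{\pm\infty}$ be its limits, and let $I=(\lambda_{-\infty},\lambda_{\infty})$.

Call a pair $(W,E)$, with $W\subset F$ and $E\in\mathbb R$, *admissible* if
$$W\sim N\quad\text{and}\quad s(W)<E<\lambda_{[W:N]+1}.$$
Then $m=[W:N]$ is determined by $\lambda_m<E<\lambda_{m+1}$. By (1), every $E\in I$ that is not a level belongs to an admissible pair.

**Theorem A.** *Let $a$ be any Hermitian form on $F\subset\mathcal H$, and let $N\subset F$ be any subspace. Assume only that $(\lambda_k)_{k\in\mathbb Z}$ is not constant.*

*There are a unique closed subspace $\mathcal H_N$, with orthogonal projection $\Pi$, and a unique self-adjoint operator $A_N$ in $\mathcal H_N$ such that, for every admissible $(W,E)$, one has $E\in\rho(A_N)$ and*
$$\langle f,(A_N-E)^{-1}\Pi f\rangle=\sup_{x\in F}\inf_{y\in W}\big\{2\operatorname{Re}\langle f,x+y\rangle-a_E(x+y)\big\},\qquad f\in\mathcal H. \tag{2}$$
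*Moreover:*

**(a)** *The spectrum of $A_N$ in $I$ is discrete, and*
$$\dim\ker(A_N-\lambda)=\#\{k\in\mathbb Z:\lambda_k=\lambda\}\qquad(\lambda\in I).$$
*If $\lambda_\infty<\infty$, then $\lambda_\infty\in\sigma_{\rm ess}(A_N)$.*

**(b)** *If $u\in F$, $f\in\mathcal H$ and $a(x,u)=\langle x,f\rangle$ for all $x\in F$, then $u\in D(A_N)$ and $A_Nu=\Pi f$.*

**(c)** *Let $a$ be the form of a symmetric operator $A$ with dense domain $F$. Then $\mathcal H_N=\mathcal H$ and $A_N$ extends $A$. For admissible $(W,E)$, the completion $\mathcal K$ of $F$ in the Hilbert norm*
$$\|x\|_{\mathcal K}^2=2\sup_{y\in W}a_E(x+y)-a_E(x)$$
*embeds continuously in $\mathcal H$, and $D(A_N)=D(A^*)\cap\mathcal K$. Thus $A_N$ is the only self-adjoint extension of $A$ with domain in $\mathcal K$.*

This goes beyond [DES23] in three ways:

- Assumption 1 is removed, so $N$ is arbitrary.
- The form need not come from an operator, and no closability is required, even on $N$.
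- The principle is two-sided. It reaches below $s(N)$, allows $s(N)=+\infty$, and allows eigenvalues to accumulate at both ends of $I$.

Section 4 shows that $A_N$ is the extension of [SST] or [DES23] whenever those theorems apply.

The remaining hypothesis cannot be dropped, since $-i\,d/dx$ on $C_c^\infty(0,\infty)$ has no self-adjoint extension.

The next statement is the principle of [MM] with its form-perturbation and splitting hypotheses removed. In particular, that principle needs no additional closability assumption.

**Corollary B.** *Let $T$ be self-adjoint in $\mathcal H$, with $D(T)\subset F$ and $a(x,u)=\langle x,Tu\rangle$ for $x\in F$, $u\in D(T)$. Let $N\subset F$ satisfy $s(N)<\mu_\infty:=\sup_k\mu_k$. Then*
$$\mu_\infty=\inf\big(\sigma_{\rm ess}(T)\cap(s(N),\infty)\big),$$
*and the $\mu_k$ in $(s(N),\mu_\infty)$ are exactly the eigenvalues of $T$ there, with multiplicity.*

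### 1.3 A converse

In general $A_N$ depends on $N$. The extensions obtained are exactly those given by closed indefinite forms, in the spirit of McIntosh [Mc], that have $F$ as a core.

**Theorem C.** *Let $\mathcal H$ be separable and $A$ symmetric with dense domain $F$. Let $T$ be a self-adjoint extension of $A$, and let $E\in\rho(T)\cap\mathbb R$. The following are equivalent.*

**(i)** *$T=A_N$ for some $N\subset F$ with $E\in I$.*

**(ii)** *There is a Hilbert space $\mathcal Q\supset D(T)$, continuously embedded in $\mathcal H$ and containing $F$ densely, such that $a_E(x)=(x,Gx)_{\mathcal Q}$ on $F$ for a bounded, boundedly invertible, self-adjoint operator $G$.*

*If $F$ is a core for $|T|^{1/2}$, then these conditions hold, and $N$ can be chosen so that $I$ is the whole component of $\mathbb R\setminus\sigma_{\rm ess}(T)$ containing $E$.*

### 1.4 Dirac operators

Let $D=\begin{pmatrix}1&\sigma\cdot p\\ \sigma\cdot p&-1\end{pmatrix}$ in $L^2(\mathbb R^3;\mathbb C^4)$, where $p=-i\nabla$ and $\sigma$ is the vector of Pauli matrices.

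For general Hermitian matrix potentials, distinguished extensions of $D+V$ are known under the strict inequality $\sup|x||V(x)|<1$ [Ka, ADV]; see also [Ne]. Critical strength is covered for attractive electrostatic potentials [EL, ELS, SST, DES23] and for special radial matrix potentials [CP].

Sign-changing Coulomb potentials are treated in [DES23] using the free spectral projections. For that splitting, $s(N)<\infty$ restricts a repulsive centre to strength at most $2/(\pi/2+2/\pi)\approx0.906$ [EPS]. For the splitting into upper and lower spinors, any repulsive centre gives $s(N)=\infty$. The freedom to choose $N$ removes these restrictions.

Fix distinct points $x_1,\dots,x_{n_0}\in\mathbb R^3$. Put $r_n=|x-x_n|$, $\Omega=\mathbb R^3\setminus\{x_1,\dots,x_{n_0}\}$ and $F=C_c^\infty(\Omega;\mathbb C^4)$. Define
$$\ell(r)=\frac{\mathbf 1_{\{r<1/e\}}}{r\log^2r},\qquad Y=\sum_n\frac1{r_n},\qquad Y_1=\frac1{20}\sum_n\ell(r_n).$$
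Let $V$ be a measurable Hermitian $4\times4$ matrix function, with pointwise operator norm $|V|$. For a fixed $C_0\ge0$, assume
$$|V|\le C_0+Y+Y_1,\qquad |V(x)|\to0\quad(|x|\to\infty). \tag{3}$$
Let $A=(D+V)|_F$, and set
$$w=(C_0+2+Y)^{-1},\qquad N=\left\{\binom{-w\,\sigma\cdot p\,\chi}{\chi}:\chi\in C_c^\infty(\Omega;\mathbb C^2)\right\}.$$

**Theorem D.** *Assume (3).*

**(a)** *We have $I=(-1,1)$. The self-adjoint extension $A_N$ has essential spectrum $\mathbb R\setminus(-1,1)$. Its eigenvalues in $(-1,1)$ are exactly the levels (1) lying there, with multiplicity.*

**(b)** *If $Z\ge0$ is a measurable function and $|V|+Z$ also satisfies (3), then $\int Z|\psi|^2<\infty$ for all $\psi\in D(A_N)$.*

**(c)** *If $|V|\le C_0+\nu Y$ with $0\le\nu<1$, then $A_N$ is the unique self-adjoint extension with domain in $H^{1/2}$. For a single centre and $V=\pm1/|x|$, it is the usual critical distinguished extension.*

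In particular, $V=\sum_n\nu_n/r_n$ is allowed for all $\nu_n\in[-1,1]$. So are critical potentials that change sign at a single centre. For general critical matrix potentials, I do not claim that other choices of $N$ give the same extension.

### 1.5 Sources of the method

Maximising over the negative subspace comes from [DES00, EL]. Restricting to vectors for which that supremum is finite appears in [MM]. Working without closability of the maximising map is an idea of [DES23].

I use a form space whose map into $\mathcal H$ may be non-injective, as Arendt and ter Elst [AE] do for sectorial forms. The operator $jJj^*$ below is familiar from embeddings of Krein spaces [CL]. The space $N$ in Theorem D is modelled on the balanced bases of relativistic quantum chemistry; see [LeS].

## 2. Two algebraic lemmas

Let $h$ be a Hermitian form on a vector space $X$, with $h\le0$ on a subspace $M$. Put
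$$h^M(x)=\sup_{y\in M}h(x+y),\qquad X^M=\{x\in X:h^M(x)<\infty\}.$$
A completion with respect to a semidefinite form always includes passing to the quotient by its null space.

**Lemma 1.** *The set $X^M$ is the subspace of those $x$ for which $h(\cdot,x)|_M$ is bounded with respect to $(-h)^{1/2}$. Let $\mathcal K_-$ be the completion of $(M,-h)$. The canonical map $M\to\mathcal K_-$ extends to a linear map $\pi:X^M\to\mathcal K_-$ with*
$$h(y,x)=-(\pi y,\pi x)\quad(y\in M),\qquad h^M(x)=h(x)+\|\pi x\|^2.$$
*In particular, $h^M$ is a Hermitian form on $X^M/M$.*

*Proof.* Replacing $y$ by its scalar multiples shows that $2\operatorname{Re}h(y,x)+h(y)\le C$ on $M$ if and only if $|h(y,x)|^2\le-Ch(y)$ on $M$, for $C\geq 0$. This proves the first assertion. The Riesz theorem defines $\pi$, and then
$$h(x+y)=h(x)+\|\pi x\|^2-\|\pi x+\pi y\|^2.$$
Now use the density of $\pi M$. ∎

The next lemma is an algebraic counterpart of [LS, Lemma 2.5].

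**Lemma 2 (exchange).** *Suppose $h\le0$ on both $W_1$ and $W_2$, where $W_1\sim W_2$ and $[W_2:W_1]\ge k\ge0$. Then $h\le0$ on some $W\supset W_1$ with $\dim W/W_1=k$.*

*Proof.* Let $M=W_1\cap W_2$. Then $h^M\le0$ on $W_1$ and on $W_2$. By Lemma 1, $h^M$ is a Hermitian form on the finite-dimensional space $(W_1+W_2)/M$.

All maximal nonpositive subspaces of a finite-dimensional Hermitian space have the same dimension. Indeed, modulo the radical, they are the graphs of contractions from the negative part to the positive part.

Hence $W_1/M$ extends by $k$ dimensions to a nonpositive subspace $W/M$. On $W$ we have $h\le h^M\le0$. ∎

It follows that, if $W\sim N$, $[W:N]=m$ and $k\ge0$, then
$$\inf\{s(W'):W\subset W'\subset F,\ \dim W'/W=k\}=\max\{s(W),\lambda_{m+k}\}. \tag{4}$$
The inequality "$\ge$" is immediate. For "$\le$", apply Lemma 2 to $a_E$, where $E$ is any real number exceeding the right side. In particular,
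$$\mu_k=\max\{s(N),\lambda_k\}\quad(k\ge1),\qquad \lambda_0\le s(N). \tag{5}$$

## 3. Proof of Theorem A

In Steps 1–3, fix an admissible pair $(W,E)$ and put $m=[W:N]$. Choose $\delta>0$ with $s(W)<E-\delta$ and $E+\delta<\lambda_{m+1}$. Then
$$a_E(y)\le-\delta\|y\|^2\qquad(y\in W), \tag{6}$$
and
$$\text{for each }x\in F\text{ there is }y\in W\text{ with }a_E(x+y)\ge\delta\|x+y\|^2. \tag{7}$$
For $x\in W$, take $y=-x$ in (7). For $x\notin W$, we have $s(W+\mathbb Cx)>E+\delta$. A vector of $W+\mathbb Cx$ with Rayleigh quotient above $E+\delta$ is not in $W$, so it can be rescaled to lie in $x+W$.

### Step 1. Construction

Apply Lemma 1 with $h=a_E$ and $M=W$. It gives $F_0:=F^W$, a map $\pi_-:F_0\to\mathcal K_-$, and the form $q=(a_E)^W$. By (7), $q$ is positive definite on $F_0/W$. Let $\mathcal K_+$ be the completion of $(F_0/W,q)$, with canonical map $\pi_+:F_0\to\mathcal K_+$. Set
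$$\mathcal K=\mathcal K_+\oplus\mathcal K_-,\qquad J=1\oplus(-1),\qquad \iota x=(\pi_+x,\pi_-x).$$
Since $\iota W$ is dense in $\mathcal K_-$, the space $\iota F_0$ is dense in $\mathcal K$. Also,
$$a_E(x,x')=(\iota x,J\iota x')\qquad(x,x'\in F_0).$$

For $x\in F_0$, choose $y$ as in (7) and let $z=x+y$. Then
$$\delta\|z\|^2+\|\pi_-z\|^2\le\|\pi_+x\|^2,\qquad \sqrt\delta\|y\|\le\|\pi_-y\|\le\|\pi_-z\|+\|\pi_-x\|.$$
Therefore
$$\sqrt\delta\|x\|\le\sqrt2\|\pi_+x\|+\|\pi_-x\|\le\sqrt3\|\iota x\|.$$
So there is a bounded map $j:\mathcal K\to\mathcal H$ with $j\iota x=x$. It need not be injective.

Write $j_\pm=j|_{\mathcal K_\pm}$, and define the bounded self-adjoint operator
$$R=jJj^*=j_+j_+^*-j_-j_-^*.$$
On $(\ker R)^\perp$, the operator $A_{W,E}=E+R^{-1}$ is self-adjoint and has $E$ in its resolvent set.

For $\tau>0$, the forms $-a_E$ and $-a_{E+\tau}$ are equivalent on $W$ and dominate $\delta\|\cdot\|^2$. Lemma 1 therefore gives
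$$F_0=\Big\{x\in F:\sup_{y\in W}a_{E+\tau}(x+y)<\infty\Big\}. \tag{8}$$

### Step 2. Counting eigenvalues

For $\tau>0$ put $G_\tau=J-\tau j^*j$. Then $a_{E+\tau}(x)=(\iota x,G_\tau\iota x)$ on $F_0$.

An operator $G$ is *uniformly negative* on a subspace if $(u,Gu)\le-c\|u\|^2$ there for some $c>0$. Ranks and cardinalities below take values in $\mathbb N_0\cup\{\infty\}$.

**Lemma 3.** *For all $\tau>0$,*
$$\operatorname{rank}\mathbf 1_{(E,E+\tau)}(A_{W,E})=\#\{k\in\mathbb Z:E<\lambda_k<E+\tau\}. \tag{9}$$
*If $k\ge0$ and $\lambda_{m+k}<E+\tau$, there is a subspace $W'$ with $W\subset W'\subset F_0$ and $\dim W'/W=k$ such that $G_\tau$ is uniformly negative on $\iota W'$.*

*Proof.* Put
$$B=1+\tau j_-^*j_-,\qquad L=\tau B^{-1}j_-^*j_+,\qquad C=\tau^{-1}+j_-j_-^*.$$
Completing the square, and using $C^{-1}=\tau-\tau^2j_-B^{-1}j_-^*$, gives
$$(u,G_\tau u)=(u_+,Su_+)-\|B^{1/2}(u_-+Lu_+)\|^2,\qquad S=1-j_+^*C^{-1}j_+. \tag{10}$$
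With $\Gamma=C^{-1/2}j_+$, we have
$$S=1-\Gamma^*\Gamma,\qquad \tau^{-1}-R=C^{1/2}(1-\Gamma\Gamma^*)C^{1/2}.$$
Let $n_-$ denote the supremum of the dimensions of negative definite subspaces. The polar decomposition of $\Gamma$ shows that
$$n_-(S)=n_-(\tau^{-1}-R)=\operatorname{rank}\mathbf 1_{(1/\tau,\infty)}(R).$$
This is the left side of (9). So we must show that $n_-(S)\ge k$ if and only if $\lambda_{m+k}<E+\tau$.

Suppose $n_-(S)\ge k$. By density, $S$ is negative definite on a $k$-dimensional subspace of $\pi_+F_0$. Let $W'$ be its preimage under $\pi_+$, so that $\dim W'/W=k$. By (10), on $\iota W'$ we have
$$(u,G_\tau u)\le-c\|u_+\|^2-\|u_-+Lu_+\|^2\le-c'\|u\|^2$$
with $c,c'>0$. Since $j$ is bounded, $\lambda_{m+k}\le s(W')<E+\tau$.

Conversely, suppose $\lambda_{m+k}<E+\tau$. By (4), there are $W'\supset W$ with $\dim W'/W=k$ and $\varepsilon>0$ such that $a_{E+\tau}\le-\varepsilon\|\cdot\|^2$ on $W'$. By (8), $W'\subset F_0$.

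For $0\ne u_+\in\pi_+W'$, the vector $u=(u_+,-Lu_+)$ belongs to the closure of $\iota W'$. Hence
$$(u_+,Su_+)=(u,G_\tau u)\le-\varepsilon\|ju\|^2.$$
We claim that $ju\ne0$. The $\mathcal K_-$-component of $G_\tau u$ is $-B(u_-+Lu_+)=0$. If $ju=0$, then $G_\tau u=Ju$, so $u_-=0$. This gives $(u,G_\tau u)=\|u_+\|^2>0$, a contradiction.

Thus $S$ is negative definite on the $k$-dimensional space $\pi_+W'$. This proves the equivalence. The two implications together also give the last assertion of the lemma. ∎

### Step 3. The resolvent formula

Write $\Phi_f(z)=2\operatorname{Re}\langle f,z\rangle-a_E(z)$, and let $r_{W,E}(f)$ denote the right side of (2).

**Lemma 4.** *Let $F_0\subset X\subset F$ be a subspace and $\mathcal Q$ a Hilbert space. Suppose that:*

- *$\iota':X\to\mathcal Q$ is linear with dense range;*
- *$j':\mathcal Q\to\mathcal H$ is bounded and $j'\iota'x=x$ on $X$;*
- *$a_E(x)=(\iota'x,G\iota'x)$ on $X$, where $G$ is bounded, self-adjoint, boundedly invertible, and uniformly negative on $\iota'W$.*

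*Then $r_{W,E}(f)=\langle f,j'G^{-1}j'^*f\rangle$.*

*Proof.* Suppose $\Phi_f$ is bounded below on $x+W$. As in Lemma 1, the functional $y\mapsto a_E(y,x)-\langle y,f\rangle$ is then bounded on $(W,-a_E)$. By (6), so is $y\mapsto\langle y,f\rangle$. Hence $x\in F_0$, and the supremum defining $r_{W,E}$ may be restricted to $X$.

Put $v=G^{-1}j'^*f$. For $x\in X$, completing the square gives
$$\inf_{y\in W}\Phi_f(x+y)=(v,Gv)-\vartheta(\iota'x-v),$$
where
$$\vartheta(u)=\sup_{y\in W}\big(u+\iota'y,\,G(u+\iota'y)\big).$$
By Lemma 1 and uniform negativity, $\vartheta$ is a bounded Hermitian form on $\mathcal Q$. By (7), it is nonnegative on $\iota'X$, and hence on $\mathcal Q$. Density now gives $\inf_{x\in X}\vartheta(\iota'x-v)=0$. ∎

Applied to Step 1, the lemma gives
$$r_{W,E}(f)=\langle f,Rf\rangle. \tag{11}$$

### Step 4. Independence of the admissible pair

*Changing the subspace.* Let $(W_1,E)$ and $(W_2,E)$ be admissible. Then $[W_1:W_2]=0$. Fix $f$ and $t<r_{W_1,E}(f)$. On $F\times\mathbb C$, consider the Hermitian form
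$$h(x,\zeta)=a_E(x)-2\operatorname{Re}\big(\bar\zeta\langle f,x\rangle\big)+t|\zeta|^2.$$
There is an $x$ with $\Phi_f\ge t$ on $x+W_1$. Thus $h\le0$ on $(W_1\times\{0\})+\mathbb C(x,1)$.

By Lemma 2, $h\le0$ on some one-dimensional extension $(W_2\times\{0\})+\mathbb C(x',\zeta)$ of $W_2\times\{0\}$. Property (7) for $W_2$ excludes $\zeta=0$, so we may take $\zeta=1$. Then $\Phi_f\ge t$ on $x'+W_2$, and therefore $r_{W_2,E}(f)\ge t$.

By symmetry and (11), $A_{W_1,E}=A_{W_2,E}$.

*Changing the energy.* Let $(W,E)$ be admissible. Let $E+\tau\in I$, with $\tau>0$, not be a level. Then $\lambda_{m+k}<E+\tau<\lambda_{m+k+1}$ for some $k\ge0$.

The count (9) is finite and constant near this value of $\tau$, so $1-\tau R$ is invertible. Hence $G_\tau=J(1-\tau Jj^*j)$ is invertible, and
$$jG_\tau^{-1}j^*=(1-\tau R)^{-1}R. \tag{12}$$
Take $W'$ from Lemma 3. The pair $(W',E+\tau)$ is admissible, and by (8) the space $F^{W'}$ associated with it is contained in $F_0$. So Lemma 4 applies to this pair with the data $(F_0,\mathcal K,\iota,j,G_\tau)$.

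By (11), the resolvent of $A_{W',E+\tau}$ at $E+\tau$, extended by zero, is therefore (12). But (12) is also the resolvent of $A_{W,E}$ at $E+\tau$, extended by zero. The two operators coincide, and so do the spaces in which they act.

### Step 5. Conclusion

Let $A_N$ be the common operator $A_{W,E}$. Formula (2) is (11). It determines $R$, and hence determines $\mathcal H_N$ and $A_N$ uniquely.

**(a)** Formula (9) holds for every $E\in I$ that is not a level, and for every $\tau>0$. Its right side is finite if $E+\tau<\lambda_\infty$ and infinite if $E+\tau>\lambda_\infty$. Since $E$ can be taken arbitrarily close to $\lambda_{-\infty}$, this proves (a).

**(b)** We have $a_E(x,u)=\langle x,f-Eu\rangle$ for all $x\in F$. By (6) and Lemma 1, $u\in F_0$. By density, $J\iota u=j^*(f-Eu)$. Thus $u=R(f-Eu)$, which proves (b).

**(c)** By (b) and its proof, $F_0=F$, $\mathcal H_N=\mathcal H$ and $A\subset A_N$. Also $\|\iota x\|^2=2q(x)-a_E(x)$, so the space $\mathcal K$ of Step 1 is the stated completion. By continuity,
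$$(\iota x,Ju)=\langle(A-E)x,ju\rangle\qquad(x\in F,\ u\in\mathcal K).$$
Hence $j$ is injective. If $ju\in D(A^*)$, the same identity gives $Ju=j^*(A^*-E)ju$, so $ju\in\operatorname{ran}R=D(A_N)$. The reverse inclusion follows from $\operatorname{ran}R\subset\operatorname{ran}j$ and $A_N\subset A^*$. ∎

## 4. Earlier theorems and the converse

**Proof of Corollary B.** By (5), $\lambda_0\le s(N)<\lambda_\infty=\mu_\infty$, and the two sequences have the same terms above $s(N)$. So Theorem A applies. By part (b), $\mathcal H_N=\mathcal H$ and $T\subset A_N$. Hence $T=A_N$, and part (a) gives the result. ∎

**Identification with [DES23] and [SST].** Under their hypotheses, (5) shows that Theorem A applies and yields their eigenvalue formulas. We check that the extensions agree.

Choose $E\in(s(N),\lambda_\infty)$ that is not a level. By (4), there is an admissible pair $(W,E)$ with $W\supset N$.

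We use the notation of [DES23]. Let $\bar b_E$ be the closure of $-a_E|_N$, with associated operator $B+E$, and let $L_E=(B+E)^{-1}\Lambda_-A$ on $\Lambda_+F$, where $\Lambda_+=1-\Lambda_-$. Decompose $x\in F$ as $x=g+z$, with $g=\Lambda_+x+L_E\Lambda_+x$. Then
$$a_E(y,x)=-\bar b_E(y,z)\quad(y\in N),\qquad a_E(x)=q_E(g)-\bar b_E(z),$$
where $q_E$ is their Schur complement form. Their Theorem 1 states that $q_E$ is semibounded and closable, and that their extension is the only self-adjoint one with domain in $D(\bar q_E)+D(\bar b_E)$.

The first identity gives $\bar b_E(z)\le\|x\|_{\mathcal K}^2$. The second then gives $|q_E(g)|+\|g\|^2\le C\|x\|_{\mathcal K}^2$. Hence $\mathcal K\subset D(\bar q_E)+D(\bar b_E)$, so their extension is $A_N$.

In the setting of [SST], the extension is characterised by having domain in $\Lambda_+D(\bar q_E)\oplus\Lambda_-\mathcal H$. So it also equals $A_N$.

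**Proof of Theorem C.** Assume (i). Since $E\in\rho(T)$, it is not a level. Theorem A(c) and Step 1 give (ii), with $\mathcal Q=\mathcal K$ and $G=J$.

Assume (ii), and let $j$ be the embedding of $\mathcal Q$ in $\mathcal H$. Since $j^*$ has dense range, $\mathcal Q$ is separable. After passing to the equivalent inner product $(\cdot,|G|\cdot)$, we may assume $G=1\oplus(-1)$ on $\mathcal Q=\mathcal Q_+\oplus\mathcal Q_-$.

Choose an orthonormal basis $(e_n)$ of $\mathcal Q_-$ and vectors $f_n\in F$ with $\sum_n\|f_n-e_n\|_{\mathcal Q}^2\le1/16$. Define $Ke_n=f_n-e_n$ and $K|_{\mathcal Q_+}=0$. Then $K$ is compact and $\|K\|\le1/4$.

The space $\mathcal L=(1+K)\mathcal Q_-$ is closed, and $\mathcal Q=\mathcal Q_+\dotplus\mathcal L$. For $v\in\mathcal Q_-$,
$$\big((1+K)v,G(1+K)v\big)_{\mathcal Q}\le-\tfrac7{16}\|v\|_{\mathcal Q}^2.$$
So $G$ is uniformly negative on $\mathcal L$. Put $N=F\cap\mathcal L$. This subspace is dense in $\mathcal L$, and $s(N)<E$.

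If $x\in F\setminus N$, the $\mathcal Q$-closure of $x+N$ contains a nonzero vector of $\mathcal Q_+$. Hence $s(N+\mathbb Cx)\ge E+\|j\|^{-2}$. By (5), $(N,E)$ is admissible, and Lemma 4 gives $(A_N-E)^{-1}=jG^{-1}j^*$.

For $u\in D(T)$ and $x\in F$, density of $F$ in $\mathcal Q$ gives
$$(x,Gu)_{\mathcal Q}=\langle(A-E)x,u\rangle=\langle x,(T-E)u\rangle.$$
Thus $(T-E)^{-1}=jG^{-1}j^*$ as well, which proves (i).

Finally, suppose $F$ is a core for $|T|^{1/2}$. Take $\mathcal Q=D(|T-E|^{1/2})$ with norm $\||T-E|^{1/2}\cdot\|$. Then (ii) holds, and $\mathcal Q_\pm$ are spectral subspaces. Let $(\alpha,\beta)$ be the component of $\mathbb R\setminus\sigma_{\rm ess}(T)$ containing $E$.

For $\alpha<\mu<E$, the spectral theorem shows that the continuous extension of $a_\mu$ is uniformly negative on a finite-codimensional subspace of $\mathcal Q_-$. Since $K$ is compact, its restriction to a suitable finite-codimensional subspace has arbitrarily small norm. So $a_\mu\le0$ on a finite-codimensional subspace of $N$.

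Hence $\lambda_{-\infty}\le\alpha$, and Theorem A(a) forces $I=(\alpha,\beta)$. ∎

## 5. Proof of Theorem D

Write $\mathcal D=C_c^\infty(\Omega;\mathbb C^2)$. Alongside $N$, we use
$$P=\left\{\binom{\varphi}{w\,\sigma\cdot p\,\varphi}:\varphi\in\mathcal D\right\}.$$
Put $g=w-w^2Y_1$. Since $Y_1\le Y/20$ and $w\le1/2$, we have $w^2\le g\le w$. Define
$$t_\varepsilon(\chi)=\int g|\sigma\cdot\nabla\chi|^2+(\varepsilon-|V|)|\chi|^2,\qquad\chi\in\mathcal D.$$
By (3), $w^2(2+|V|)\le w+w^2Y_1$. Using $-|V|\le V\le|V|$, direct substitution gives, for $|E|<1$,
$$a_E\binom{-w\,\sigma\cdot p\,\chi}{\chi}\le-t_{1+E}(\chi),\qquad a_E\binom{\varphi}{w\,\sigma\cdot p\,\varphi}\ge t_{1-E}(\varphi). \tag{13}$$

### 5.1 Positivity up to finite codimension

**Lemma 5.** *For every $\varepsilon>0$, the form $t_\varepsilon$ is nonnegative on a subspace of finite codimension in $\mathcal D$.*

*Proof.* We first prove a Hardy–Dirac inequality with logarithmic remainder, of the kind studied in [DELV]. For smooth $\chi$ compactly supported in $0<r=|x|<1/e$,
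$$\int\ell(r)\big(r^2|\sigma\cdot\nabla\chi|^2+|\chi|^2\big)\le14\int\Big(r|\sigma\cdot\nabla\chi|^2-\frac{|\chi|^2}{r}\Big). \tag{14}$$

Use the partial wave decomposition [Th, §4.6]. On a component with radial part $f(r)/r$, the operator $\sigma\cdot\nabla$ acts as $f\mapsto f'+\kappa f/r$, up to a unitary map of the angular part. Here $\kappa\in\mathbb Z\setminus\{0\}$. Since $\int(|f|^2)'dr=0$, this component contributes
$$\int\Big(r|f'|^2+(\kappa^2-1)\frac{|f|^2}r\Big)dr$$
to the integral on the right of (14). Since $\ell\le1/r$, its contribution to the left is at most
$$\int\Big(2r|f'|^2+2(\kappa^2-1)\frac{|f|^2}r+3\ell|f|^2\Big)dr.$$
Hardy's inequality in the variable $-\log r$ gives $\int\ell|f|^2dr\le4\int r|f'|^2dr$. This proves (14).

Near $x_n$ we have $w=r_n+O(r_n^2)$ and $w\le r_n$. Also $\ell(r_n)\to\infty$ as $r_n\to0$. So on sufficiently small disjoint balls $B_n$ around the centres,
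$$g\ge r_n-\tfrac1{15}r_n^2\ell(r_n),\qquad |V|\le r_n^{-1}+\tfrac1{15}\ell(r_n),\qquad\ell(r_n)\ge1.$$
By (14), every $\chi\in\mathcal D$ supported in $B_n$ satisfies
$$t_0(\chi)\ge\tfrac1{210}\|w\,\sigma\cdot\nabla\chi\|^2.$$

Choose smooth real functions with $\sum_{n=0}^{n_0}\theta_n^2=1$ such that, for $n\ge1$, $\theta_n$ is supported in $B_n$ and equals $1$ near $x_n$. Pointwise,
$$\sum_n|\sigma\cdot\nabla(\theta_n\chi)|^2=|\sigma\cdot\nabla\chi|^2+\sum_n|\nabla\theta_n|^2|\chi|^2.$$
On $\operatorname{supp}\theta_0$, the potential is bounded and tends to zero at infinity. Hence there are a compact set $\Sigma\subset\Omega$ and a constant $C$ such that
$$t_\varepsilon(\chi)\ge\tfrac1{210}\|w\,\sigma\cdot\nabla\chi\|^2+\tfrac\varepsilon2\|\chi\|^2-C\int_\Sigma|\chi|^2\qquad(\chi\in\mathcal D).$$
For any fixed $\zeta\in C_c^\infty(\Omega)$, the first two terms control $\|\nabla(\zeta\chi)\|^2=\|\sigma\cdot\nabla(\zeta\chi)\|^2$. By Rellich's theorem, the last term is compact relative to the first two. They therefore dominate it on a subspace of finite codimension. ∎

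### 5.2 Density

**Lemma 6.** *The space $N+P$ is dense in $F$ for the $H^1$ norm. Hence it is dense for the graph norm of $A$.*

*Proof.* The second claim follows from the first by Hardy's inequality.

If $(\psi_1,\psi_2)=(\varphi-w\,\sigma\cdot p\,\chi,\ \chi+w\,\sigma\cdot p\,\varphi)$, then
$$\psi_1\pm i\psi_2=(1\pm w\,\sigma\cdot\nabla)(\varphi\pm i\chi).$$
So it suffices, for each sign, to approximate any $f\in\mathcal D$ in $H^1$ by elements of $(1\pm w\,\sigma\cdot\nabla)\mathcal D$.

Let $U=1/w$ and, for $\eta>0$, let $U_\eta=C_0+2+\sum_n(r_n+\eta)^{-1}$. The operator $\sigma\cdot\nabla$ is skew-adjoint on $H^1$, and $U_\eta\ge2$ is bounded. So $U_\eta\pm\sigma\cdot\nabla:H^1\to L^2$ is bijective. Since $|\nabla U_\eta|\le U_\eta^2-4$, integration by parts gives
$$\|(U_\eta\pm\sigma\cdot\nabla)u\|^2\ge\|\nabla u\|^2+\int(U_\eta^2-|\nabla U_\eta|)|u|^2\ge\|\nabla u\|^2+4\|u\|^2.$$
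Solve $(U_\eta\pm\sigma\cdot\nabla)u_\eta=Uf$, and take a weak $H^1$ limit along a sequence $\eta\to0$. We obtain $u\in H^1$ with $(1\pm w\,\sigma\cdot\nabla)u=f$ in $\Omega$. By elliptic regularity, $u$ is smooth in $\Omega$. By Hardy's inequality, $Uu\in L^2$.

Take standard cutoffs $\zeta_\rho\in C_c^\infty(\Omega)$ tending to $1$ as $\rho\to0$, with gradients supported in
$$S_\rho=\bigcup_n\{\rho\le r_n\le2\rho\}\ \cup\ \{\rho^{-1}\le|x|\le2\rho^{-1}\}.$$
Since $w\le r_n$ and $|\nabla w|\le1$, we have $|w\nabla\zeta_\rho|\le C$ and $|\nabla(w\nabla\zeta_\rho)|\le CU$, uniformly in $\rho$. For small $\rho$,
$$(1\pm w\,\sigma\cdot\nabla)(\zeta_\rho u)-f=\pm w(\sigma\cdot\nabla\zeta_\rho)u.$$
The squared $H^1$ norm of the right side is at most $C\int_{S_\rho}(|\nabla u|^2+U^2|u|^2)$. This tends to zero. ∎

### 5.3 Proof of (a)

Fix $E\in(-1,1)$. Apply (13) and Lemma 5 at an energy in $(-1,E)$. This gives a finite-codimensional $N'\subset N$ with $s(N')<E$. Hence $\lambda_{-\infty}<E$.

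Similarly, $a_E\ge0$ on a finite-codimensional $P'\subset P$. Put $d=\dim N/N'+\dim P/P'$.

By Lemma 1, $q=(a_E)^{N'}$ equals $a_E(x)+\|\pi x\|^2$ on $F$, with $\|\pi x\|\le C\|(A-E)x\|$. So $q$ is continuous in the graph norm. It is nonnegative on $N'+P'$, and therefore on the graph closure $X$ of $N'+P'$ in $F$. By Lemma 6, $X$ has codimension at most $d$ in $F$.

Suppose $\lambda_{d+1}<E$. By (4), there are $W\supset N'$ with $[W:N]=d+1$ and $\varepsilon>0$ such that $a_E\le-\varepsilon\|\cdot\|^2$ on $W$. For $x\in W\cap X$,
$$0\le q(x)\le-\varepsilon\operatorname{dist}_{L^2}(x,N)^2.$$
The differential equation defining $N$ passes to $L^2$ limits in the sense of distributions on $\Omega$. Hence $x\in N$. Thus $W\cap X\subset N$, which gives $[W:N]\le d$, a contradiction.

So $\lambda_\infty\ge E$. As $E$ was arbitrary, $(-1,1)\subset I$, and Theorem A applies.

Compactly supported Weyl sequences for $D$, translated to infinity, show that $\mathbb R\setminus(-1,1)\subset\sigma_{\rm ess}(A_N)$. Together with Theorem A(a), this proves (a). ∎

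### 5.4 Proof of (b)

Put $\mathfrak z(\psi)=\int Z|\psi|^2$. Part (a) applies to both forms $a\pm\mathfrak z$, with the same $N$. Fix an admissible pair $(W,E)$ for $a$, with its space $\mathcal K\subset L^2$.

We use the following observation twice: *if $\mathfrak z$ is $\mathcal K$-bounded on a finite-codimensional subspace $X'$ of a subspace $X\subset F$, then it is $\mathcal K$-bounded on the $\mathcal K$-closure $\overline X$.* Indeed, $\overline X$ is the sum of $\overline{X'}$ and a finite-dimensional subspace of $F$. So $\mathfrak z$ is finite on $\overline X$ by Fatou's lemma, and bounded by the closed graph theorem.

The levels of $a+\mathfrak z$ tend to $-1$ as $k\to-\infty$. Hence $\mathfrak z\le-a_E=\|\cdot\|_{\mathcal K}^2$ on a finite-codimensional subspace of $W$. By the observation, $\mathfrak z$ is $\mathcal K$-bounded on $W$.

The form $q'=(a_E-\mathfrak z)^W$ is finite on $F$, because $q'\le(a_E)^W$. The levels of $a-\mathfrak z$ tend to $1>E$ as $k\to\infty$. So the negative definite subspaces of $q'$ in $F/W$ have bounded dimension. Taking the $q'$-orthogonal complement of one of maximal dimension gives a finite-codimensional $F'\subset F$ on which $q'\ge0$.

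For $0\ne x\in F'$, choose $y\in W$ with $(a_E-\mathfrak z)(x+y)\ge-\|x\|_{\mathcal K}^2$. Then
$$\mathfrak z(x+y)+\|\pi_-(x+y)\|^2\le2\|x\|_{\mathcal K}^2.$$
In particular, $\|y\|_{\mathcal K}=\|\pi_-y\|\le3\|x\|_{\mathcal K}$. Therefore
$$\mathfrak z(x)\le2\mathfrak z(x+y)+2\mathfrak z(y)\le C\|x\|_{\mathcal K}^2.$$
By the observation, $\mathfrak z$ is finite on $\mathcal K\supset D(A_N)$. ∎

### 5.5 Proof of (c)

Suppose $|V|\le C_0+\nu Y$ with $\nu<1$, and let $\psi\in D(A_N)$. Part (b) with $Z=(1-\nu)Y$ gives $Y^{1/2}\psi\in L^2$. Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ then gives $V\psi\in H^{-1/2}$.

The identity $D\psi=A_N\psi-V\psi$ holds when tested on $F$, which is dense in $H^1$. So $D\psi\in H^{-1/2}$, and $\psi\in H^{1/2}$.

The space $F$ is also dense in $H^{1/2}$, and $a$ is bounded in that norm. Hence $A^*$ is symmetric on $D(A^*)\cap H^{1/2}$. This restriction extends the self-adjoint operator $A_N$, so it equals $A_N$. Uniqueness follows.

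Now let $V=\pm1/|x|$. We use [CP, Theorems 1.1 and 1.2(ii), and the subsequent description of the distinguished extension]. The channels with $|\kappa|\ge2$ are essentially self-adjoint. In each channel with $|\kappa|=1$, the reduced radial part of $\psi\in D(A^*)$ has the form $c_0+c_1\log r+o(1)$ as $r\to0$. The distinguished self-adjoint extension is defined by $c_1=0$ in all these channels.

We have $\int_0^{1/e}\ell(r)\log^2r\,dr=\infty$. So part (b) with $Z=Y_1$ forces $c_1=0$ on $D(A_N)$. Thus $A_N$ is contained in the distinguished extension, and the two are equal. ∎
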